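\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\CQ}{\CC^*\otimes\QQ}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bY}{\overline{\mathcal Y}}
\newcommand{\bM}{\overline M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf DETERMINANT BUNDLES AND MUMFORD ISOMORPHISMS\\
OVER THE MODULI SPACE OF COMMENSURABILITY CLASSES}

\bigskip
{\bf Abstract}
\end{center}

The quotient of the universal commensurability Teichm\"uller space by its modular group is shown to be a Hausdorff direct limit of quasi-projective varieties, which stable curves complete to a direct limit of projective varieties. The determinant bundles, Quillen metrics and Mumford isomorphisms of Biswas, Nag and Sullivan descend to this quotient and extend over its boundary. The descended bundles are ample.

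\section{Introduction}

Let $\T_g$ be the Teichm\"uller space of genus $g\ge2$, let $M_g$ be the moduli space, and let $\bM_g$ be its Deligne--Mumford compactification, with boundary class $\delta$. Write $DET_n$ for the determinant of cohomology of the $n$-th power of the relative dualizing sheaf. Over smooth curves it carries the Quillen metric defined by the Poincar\'e metrics, and Mumford [Mum] expressed it through the Hodge bundle $DET_0$:
\[
DET_n\cong DET_0^{\otimes(6n^2-6n+1)}.\tag{1.1}
\]

Biswas, Nag and Sullivan [BNS] made this statement independent of the genus. They formed the direct limit $\T_\infty$ of the Teichm\"uller spaces of all finite pointed coverings of a fixed surface, which we take of genus two. The commensurability modular group $CM_\infty$ acts on $\T_\infty$. Their main result, Theorem 5.5 of [BNS], assembles the bundles $DET_n^{\otimes12}$ into hermitian $CM_\infty$-equivariant $\CQ$ bundles $\mathcal L_{n,\infty}$ on $\T_\infty$ which satisfy (1.1).

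Their introduction asks whether these equivariant objects can be regarded as objects on the quotient
\[
\Y=\T_\infty/CM_\infty ,\tag{1.2}
\]
which is the set of commensurability classes of compact Riemann surfaces. There are reasons for doubt. The stabilizer of an arithmetic point is a dense subgroup of $PSL_2(\mathbb R)$. By the theorem of Kahn and Markovic [KM], every orbit is dense for the Teichm\"uller metric.

We answer the question affirmatively, for the direct limit topology and complex structure used in [BNS], and we include stable curves. For a stable curve $X$, let $P_v$ be the components of its smooth locus, and form the probability measure
\[
\mu_X=\sum_v\frac{{\rm area}(P_v)}{{\rm area}(X)}\,[P_v]\tag{1.3}
\]
on the set of commensurability classes, areas being hyperbolic. We prove that the measures coming from curves of genus at most $g$ are the points of a {\it projective variety} $\bY_g$. The direct limit $\bY$ of these varieties is Hausdorff, and $\Y$ is a dense open subset of it. It carries {\it ample} rational line bundles $\D_n$ with continuous metrics, whose pullbacks to $\bM_g$ are $(DET_n^{\otimes12}(-\delta))^{1/(g-1)}$, and there are isometries
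\[
\D_n\cong\D_0^{\otimes(6n^2-6n+1)}\quad\hbox{over }\bY.\tag{1.4}
\]
This is Theorem 5.2. Restricting it to $\Y$ and pulling back to $\T_\infty$ gives the theorem of [BNS].

There are two complements. In spite of the density of orbits, $CM_\infty$ has automorphic forms on the whole of $\T_\infty$, enough to separate any non-arithmetic orbit from any other orbit (Theorem 5.3). Also, every algebraic rational line bundle on $\Y$ is a power of $\D_0$ up to a character, and no non-zero power of $\D_0$ is an ordinary line bundle (Theorem 5.4). So the rational coefficients cannot be avoided.

The closest earlier result is that of Biswas and Nag [BN]. Using only characteristic coverings, they obtained determinant bundles on a direct limit of moduli spaces, which is the quotient of $\T_\infty$ by a subgroup of $CM_\infty$. Hu, Miyachi and Qi [HMQ] added nodal curves to that limit. Mochizuki [Mo2] deduced from theorems of Margulis and Takeuchi that a commensurability class meets each $M_g$ in a finite set. The area weights in (1.3) occur, with isomorphism classes in place of commensurability classes, in Krifka's description [Kri] of Gelander's compactification of $M_g$ by invariant random subgroups.

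Finiteness of the classes does not by itself give a quotient. In characteristic zero a finite equivalence relation on a smooth variety may have no geometric quotient, and a quotient of a projective variety need not be projective [Ko, Section 2]. Our relation has components of many dimensions, which is where these phenomena occur. We first show that commensurators act trivially on the fibers of the bundles (Section 2). We then construct local functions and local frames which are compatible with all coverings, even at nodal curves (Section 3). An algebraic argument turns these local invariants into global sections (Section 4).

Two problems remain. The maps $\bY_g\to\bY_{g+1}$ are finite and injective, but we do not claim that they are closed immersions. We do not know whether $\bY$ can be presented as a limit of varieties under closed immersions. Relatedly, at arithmetic points and boundary points we obtain non-vanishing sections on each $\bY_g$, but we have not made them compatible for all $g$ at once.

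\section{A lemma on Deligne pairings}

A {\it surface} will be a connected Riemann surface $P$, compact or with finitely many punctures, with $e(P):=-\chi(P)>0$. Coverings of surfaces are finite, unbranched and holomorphic. Two surfaces are {\it commensurable} if they have a common covering.

A {\it curve} will be a connected stable pointed curve $K$. Its {\it pieces} $P_v$ are the surfaces left after removing the nodes and marked points. Put $e(K)=\sum e(P_v)$, and define $\mu_K$ by (1.3); the weights are $e(P_v)/e(K)$. A {\it covering} of curves $\pi:\tilde K\to K$ is an admissible covering [HM]. Thus nodes go to nodes, marked points go to marked points, pieces cover pieces, and the two branches at a node go to the two branches below with the same ramification index. If $\pi$ has degree $d$, then $e(\tilde K)=d\,e(K)$ and $\mu_{\tilde K}=\mu_K$.

Let $\omega$ be the dualizing sheaf twisted by the marked points, and let $\kappa(K)=\langle\omega,\omega\rangle$ be the Deligne pairing [D]. This line is generated by symbols $\langle l,l'\rangle$, where $l,l'$ are meromorphic sections of $\omega$ whose divisors avoid each other, the nodes and the marked points. The relations are $\langle fl,l'\rangle=f({\rm div}\,l')\langle l,l'\rangle$ and its mirror image. We write $\kappa(P)$ for the line of the pointed compactification of a surface $P$. Restricting and pulling back symbols give isomorphisms
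\[
\kappa(K)=\bigotimes_v\kappa(P_v),\qquad
\gamma_\pi:\kappa(K)^{d}\to\kappa(\tilde K),\quad
\langle l,l'\rangle^{d}\mapsto\langle\pi^*l,\pi^*l'\rangle .\tag{2.1}
\]
The first has an evident version in which $K$ is cut at only some of its nodes. These maps are defined in families, algebraic or holomorphic. They are compatible with each other and with composition of coverings.

A metric $h$ on $\omega$ gives Deligne's metric on $\kappa(K)$:
\[
\log\|\langle l,l'\rangle\|=\int_K\log\|l\|\;c_1(\omega,h)+\log\|l'\|({\rm div}\,l).\tag{2.2}
\]
For smooth metrics on smooth families its Chern form is the fiber integral of $c_1(\omega,h)^2$ [D, Section 6]. The maps (2.1) are isometries for the restricted and pulled back metrics. Unless we say otherwise, $h$ comes from the complete hyperbolic metrics of the pieces. We use the following known facts.

\smallskip
(A) The resulting metric on $\kappa$ is continuous on the moduli stack of stable pointed curves [F, Section 4]. On the Teichm\"uller space of a surface, its curvature is a constant multiple of the Weil--Petersson form [W], and hence is real analytic.

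\smallskip
(B) The class $\kappa=12\,DET_0-\delta$ is ample on $\bM_g$, and
\[
DET_n^{\otimes12}(-\delta)\cong\kappa^{6n^2-6n+1}\tag{2.3}
\]
on the stack of stable curves [Mum, Section 5]. We take (2.3) to be Deligne's isomorphism. Over smooth curves it is an isometry for the Quillen metric normalized as in [BNS, (2.1)]; see [D, 9.9 and 11.4]. By their construction in [BNS, Lemma 2.9], the connecting morphisms of [BNS] correspond under (2.3) to $\gamma_\pi^{6n^2-6n+1}$.

\smallskip
(C) Let $\Gamma\subset PSL_2(\mathbb R)$ be a lattice and $\Lambda$ its commensurator. If $\Gamma$ is not arithmetic, then $[\Lambda:\Gamma]<\infty$ [Ma, Chapter IX]. If it is arithmetic, defined by a quaternion algebra $B$ over a totally real field $k$, then $\Lambda$ is the dense subgroup $B^\times_+/k^\times$ [MR, Chapter 8]. Here $+$ means positive determinant at the split real place. Up to conjugacy there are finitely many arithmetic lattices of bounded covolume [Bo].

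\head{Lemma 2.4.} {\it For every positive integer $E$ there are an integer $E'\ge E$ and a positive multiple $N$ of $E'!$ with the following properties. Let $c$ be a commensurability class having a member with $e\le E$.

(i) The members $P$ of $c$ with $e(P)\le E$ are finite in number, and have a common covering $\hat P$ with $e(\hat P)\le E'$.

(ii) For each such $P$, the isomorphism $\kappa(P)^{N/e(P)}\to\kappa(\hat P)^{N/e(\hat P)}$ induced by a covering $\hat P\to P$ does not depend on the covering.}

\head{Proof.} Part (i) is essentially the argument of [Mo2]. Suppose first that $c$ is not arithmetic, with commensurator $\Lambda$. Since $\Lambda$ has covolume at least $\pi/21$, each $P$ is $\HH/\Gamma$ with $[\Lambda:\Gamma]\le42E$. In particular the number of generators of $\Lambda$ is bounded in terms of $E$. Hence the intersection $\hat\Gamma$ of all subgroups of index at most $42E$ is a torsion-free normal subgroup of bounded index. Take $\hat P=\HH/\hat\Gamma$. Every covering $\hat P\to P$ is induced by an element of $\Lambda$. So two such coverings differ by an element of $\Lambda/\hat\Gamma$, which acts on $\kappa(\hat P)$ by a root of unity of bounded order. This settles all the non-arithmetic classes at once.

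Only finitely many arithmetic surfaces have $e\le E$. Choose any $\hat P$ in each of their classes. There are then finitely many coverings $\hat P\to P$ in all, and it suffices to show that the isomorphisms induced by two of them differ by a root of unity.

Let $\tau(P)$ be the direct limit, under power maps, of the sets of non-zero vectors in the lines $\kappa(P)^{j/e(P)}$, where $j$ runs over the positive multiples of $e(P)$. It is a torsor under the torsion-free group $\CQ$, and coverings induce isomorphisms of these torsors. Write $P=\HH/\Gamma$. For $x\in\Lambda$ and a small enough $\Gamma'$ of finite index in $\Gamma$, the elements $x$ and $1$ give two coverings $\HH/\Gamma'\to P$. The resulting isomorphisms differ by an element $\xi(x)\in\CQ$, independent of $\Gamma'$. Transport by $x_2$ shows that the isomorphisms given by $x_1$ and $x_2$ differ by $\xi(x_1x_2^{-1})$. Thus $\xi$ is a homomorphism, and we must show that it is trivial.

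Let $x\in B^\times_+$ be hyperbolic, with quaternion conjugate $\bar x$. The solutions $y\in B$ of $yx=\bar xy$ form a $k$-vector space. At the split place, in a basis which diagonalizes $x$, this becomes the space of antidiagonal matrices. So some solution has positive determinant. It lies in $\Lambda$ and conjugates $x$ to $x^{-1}$ there. Hence $\xi(x)^2=1$, and so $\xi(x)=1$. For arbitrary $x\in\Lambda$, the set of $y\in PSL_2(\mathbb R)$ with $y$ and $xy$ both hyperbolic is open and non-empty. It meets $\Lambda$, and therefore $\xi(x)=1$. \done

We choose $E'$ to be a non-decreasing function of $E$.

\section{Deligne pairings over moduli spaces of stable curves}

Fix $g\ge2$ and let $\bM_{\le g}=\bM_2\sqcup\dots\sqcup\bM_g$. Put $E=(2g-2)'$, and apply Lemma 2.4 to this $E$. For each class $c$ occurring there, put $\ell(c)=\kappa(\hat P)^{N/e(\hat P)}$. Every curve $K$ with $e(K)\le E$ then has a canonical isometry
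\[
\kappa(K)^N=\bigotimes_c\ell(c)^{e(K)\mu_K(c)}.\tag{3.1}
\]
By Lemma 2.4(ii), it is compatible with cutting at nodes and with all coverings between such curves, including isomorphisms. Put $k=N(E!)^2$. For $X\in\bM_{\le g}$ we obtain
\[
L(X):=\kappa(X)^{k/e(X)}=\bigotimes_c\ell(c)^{(E!)^2\mu_X(c)}.\tag{3.2}
\]
In particular ${\rm Aut}(X)$ acts trivially on $L(X)$. So $L$ is a line bundle on the coarse space $\bM_{\le g}$, ample by (B). Whenever $\mu_X=\mu_Y$, formula (3.2) identifies $L(X)$ with $L(Y)$. This defines an equivalence relation on the total space of $L^{-1}$.

\head{Lemma 3.3.} {\it This equivalence relation is Zariski closed.}

\head{Proof.} A {\it matching} of $X$ with $Y$ consists of the following data. Cut $X$ and $Y$ at some of their nodes, and call the resulting connected curves $K_a$. Divide the $K_a$ into blocks $\beta$, so that each block contains the same fraction $\theta_\beta$ of $e(X)$ as of $e(Y)$. For each block give a curve $\hat K_\beta$ with $e(\hat K_\beta)\le E$, and coverings $\hat K_\beta\to K_a$, of degrees $d_a$, for all $a\in\beta$.

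A matching forces $\mu_X=\sum\theta_\beta\,\mu_{\hat K_\beta}=\mu_Y$. Conversely, if $\mu_X=\mu_Y$, then cutting at all nodes and applying Lemma 2.4(i) gives a matching. The maps (2.1) of a matching give isomorphisms
\[
L(X)\cong\bigotimes_\beta\kappa(\hat K_\beta)^{k\theta_\beta/e(\hat K_\beta)}\cong L(Y).\tag{3.4}
\]
Here each $\gamma_\pi$ is raised to the power $k/(d_ae(X))$ or $k/(d_ae(Y))$, which is a multiple of $N$. By the compatibility in (3.1), the composite (3.4) is the identification given by (3.2).

Admissible coverings with fixed discrete data form a proper Deligne--Mumford stack ([HM], [Mo1], [ACV]). There are finitely many possible discrete data for a matching. Taking fiber products over the moduli of the $\hat K_\beta$, we see that matchings also form a proper stack. The isomorphism (3.4) is algebraic on this stack. Our relation is the image of its graph under a proper map. \done

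We next describe deformation spaces in coordinates which are compatible with coverings. They combine the Bers embedding with plumbing along horocycles, in the manner of Kra [Kra].

Let $P=\HH/\Gamma$, and let $Q(\Gamma)$ be the space of bounded holomorphic quadratic differentials for $\Gamma$ on the lower half-plane. A small $\phi\in Q(\Gamma)$ is the Schwarzian derivative of a univalent map $w$ of the lower half-plane. The quotient of the complementary quasidisc by $w\Gamma w^{-1}$ is a surface $P_\phi$, and these form the universal deformation of $P$ [N]. If $\tilde\Gamma\subset\Gamma$ has finite index, then $Q(\Gamma)\subset Q(\tilde\Gamma)$, and $\tilde P_\phi$ covers $P_\phi$.

Given a puncture, conjugate $\Gamma$ so that its stabilizer is generated by $\zeta\mapsto\zeta+1$. Normalize $w$ so that $w(\zeta+1)=w(\zeta)+1$ and $w(\zeta)-\zeta\to0$ as ${\rm Im}\,\zeta\to-\infty$. The function $q=e^{2\pi iw}$ on the target plane is then a local coordinate at that puncture of $P_\phi$, holomorphic in $\phi$. It is unique up to a constant of modulus one which does not depend on $\phi$. At a puncture of $\tilde P_\phi$ with ramification index $r$, we have $q=\tilde q^{\,r}$ up to such a constant.

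For a curve $K$, deform each piece $P_v$ by $\phi_v$, and replace each node $\nu$ by the neck $q_+q_-=t_\nu$. This gives curves $K_z$, with $z=(\phi,t)$ in a germ $D(K)$, and they form the Kuranishi family of $K$ [ACG, Chapter XI].

Let $\pi:\tilde K\to K$ be a covering, and uniformize the pieces of $\tilde K$ by subgroups of the groups below them. Call $z\in D(K)$ and $\tilde z\in D(\tilde K)$ {\it linked} if two conditions hold. Each piece of $\tilde K$ carries the same differential as its image. At each node $\tilde\nu$ of index $r$ over $\nu$, we have $t_\nu=\tilde t_{\tilde\nu}^{\,r}$ up to the constants above. For linked points $\pi$ deforms to a covering $\tilde K_{\tilde z}\to K_z$, given on the necks by the $r$-th powers of the coordinates. Every small deformation of $\pi$ arises in this way. Indeed, the deformation space of an admissible covering is obtained from that of its target by adjoining an $r$-th root of $t_\nu$ for each $\tilde\nu$, this root being a smoothing parameter of $\tilde\nu$ ([HM, Section 4], [Mo1, Section 3]).

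\head{Lemma 3.5.} {\it For every curve $K$ there is a holomorphic trivialization $j_z:\kappa(K_z)\to\kappa(K)$ over $D(K)$, with $j_0={\rm id}$. These trivializations are compatible with cutting at nodes where $t_\nu=0$, and with $\gamma_\pi$ at linked points.}

\head{Proof.} Let $S=\{t=0\}\subset D(K)$, and let $\sigma(\phi,t)=(\phi,0)$. We first identify $\kappa$ with $\sigma^*(\kappa|_S)$.

Choose a smooth metric $h$ on $\omega$ for the family over $S$, such that $\|dq/q\|$ is a constant near each node, the same on both branches. It induces a metric on each $K_z$, since $dq_+/q_+=-dq_-/q_-$ on a neck. Its curvature vanishes on the necks. Away from the necks, the family and the metric are pulled back by $\sigma$. By (2.2), the Deligne metric of $h$ is therefore continuous on $D(K)$. Where all $t_\nu\ne0$, its curvature is the pullback of its curvature on $S$.

Continuous pluriharmonic functions extend across divisors, so $\kappa\otimes\sigma^*(\kappa|_S)^{-1}$ is flat on all of $D(K)$. It thus has a unique holomorphic section of norm one which equals $1$ along $S$. This is our identification. For each $\phi$ it depends only on the metric of $K_{(\phi,0)}$. If $h'$ is a second choice, the logarithms of the two Deligne norms differ by a fixed multiple of $\int\log(h'/h)\,(c_1(h)+c_1(h'))$. That does not depend on $t$, so the identification does not depend on $h$.

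Compatibility with cutting is clear. For a covering, use $h$ below and $\pi^*h$ above, which is a metric of the allowed kind. Then $\gamma_\pi$ and both identifications are isometries. Their discrepancy on the space of linked pairs is a holomorphic function of modulus one, equal to $1$ at the origin. Hence it is $1$.

It remains to trivialize $\kappa|_S$. Here we use the hyperbolic metrics and Bochner's normal frames. By (A), $\log\|s\|^2$ is real analytic for any holomorphic frame $s$. So each non-zero vector of $\kappa(K)$ extends to a unique holomorphic frame for which the Taylor series of $\log\|s\|^2$ at the origin has no non-constant purely holomorphic terms. This condition is preserved by tensor products, by holomorphic isometries, and by pullback under holomorphic maps which preserve origins. The resulting trivialization is therefore compatible with (2.1). Since $\sigma$ takes linked pairs to linked pairs, composing the two steps gives $j$. \done

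Let $c$ be a non-arithmetic class, with commensurator $\Lambda$. A {\it test function} $f$ for $c$ is a collection of holomorphic germs at $0\in Q(\Gamma)$, one for each torsion-free $\Gamma\subset\Lambda$ of finite index, compatible with inclusions and with the action of $\Lambda$. For example, for $\zeta$ in the lower half-plane and $i\ge1$, we have the test function
\[
f_{\zeta,i}(\phi)=\frac1{[\Lambda:\Gamma]}\sum_{x\in\Gamma\backslash\Lambda}\big((x^*\phi)(\zeta)\big)^i.\tag{3.6}
\]
Uniformize the pieces of $K$ which lie in $c$ by subgroups of $\Lambda$, and put
\[
F^K_f(\phi,t)=\sum_{P_v\in c}\frac{e(P_v)}{e(K)}\,f(\phi_v).\tag{3.7}
\]
This germ on $D(K)$ does not depend on the choices. At linked points we have $F_f^K(z)=F_f^{\tilde K}(\tilde z)$.

\head{Theorem 3.8.} {\it Let $X,Y\in\bM_{\le g}$ satisfy $\mu_X=\mu_Y$, and let $f$ be a test function. Suppose that $z\in D(X)$ and $z'\in D(Y)$ are close enough to the origins, and that $\mu_{X_z}=\mu_{Y_{z'}}$. Then $F^X_f(z)=F^Y_f(z')$, and the trivializations $j$ carry the identification $L(X_z)=L(Y_{z'})$ to the identification $L(X)=L(Y)$.}

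\head{Proof.} Suppose that a sequence of counterexamples $(z,z')$ tends to the origin, and choose a matching for each. The stack of matchings, pulled back to $D(X)\times D(Y)$, is proper over it. So a subsequence converges to a matching $(K_a,\hat K_\beta)$ of $X$ with $Y$. The late terms are small deformations of this matching. For such a term, $z$ and $z'$ are assembled from points $z_a\in D(K_a)$, and there are points $\hat z_\beta\in D(\hat K_\beta)$ linked to $z_a$ for every $a\in\beta$. Hence
\[
F_f^X(z)=\sum_\beta\theta_\beta\,F_f^{\hat K_\beta}(\hat z_\beta)=F_f^Y(z').
\]
By Lemma 3.5, $j$ carries (3.4) for the deformed matching to (3.4) for the limit matching. So this term is not a counterexample. \done

\section{Invariant functions for a finite equivalence relation}

We need a way to pass from local invariants to global ones. The induction below is in the spirit of Koll\'ar's inductive plan [Ko, Section 4]. We prove in full the form that we use.

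Let $p_1,p_2:R\to Z$ be finite morphisms of affine schemes of finite type over $\CC$, not necessarily reduced. Assume that the pairs $(p_1(r),p_2(r))$ form an equivalence relation on $Z(\CC)$. Its classes are finite. A regular function $f$ on $Z$, or a holomorphic germ along one class, is called {\it invariant} if $p_1^*f=p_2^*f$.

\head{Proposition 4.1.} {\it Suppose that for every irreducible closed subvariety $W\subset Z$ and general $w\in W$, there are finitely many invariant germs along the class of $w$ which have $w$ as an isolated common zero on $W$. Then finitely many invariant regular functions define a map $Z\to\CC^m$ with finite fibers.}

\head{Proof.} We use induction on $d=\dim Z$, the case $d\le0$ being trivial. Write $Z={\rm Spec}\,A$, $R={\rm Spec}\,B$ and $\partial=p_1^*-p_2^*$. Then
\[
\partial(ab)=p_1^*a\cdot\partial b+\partial a\cdot p_2^*b.\tag{4.2}
\]
Let $A_\eta$ and $B_\eta$ be the products of the local rings at the generic points of the $d$-dimensional components. They are Artinian, with nilradicals $\mathfrak n$ and $\fN$. Both $p_i^*$ extend to maps $A_\eta\to B_\eta$. Let $\Phi\subset A_\eta/\mathfrak n$ be the subring on which the two maps to $B_\eta/\fN$ agree.

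The saturation of a closed subset of $Z$ is closed, and has the same dimension. So after removing a saturated closed set of dimension less than $d$, the space $Z_{\rm red}$ is smooth and the reduced relation is finite \'etale over it. There we can form $\prod_{z'\sim z}(T-a(z'))$ for any $a\in A$. This shows that
\[
\begin{array}{c}
\hbox{modulo $\mathfrak n$, each $a\in A$ satisfies a monic equation}\\
\hbox{whose coefficients lie in $\Phi$ and are integral over $A$.}
\end{array}\tag{4.3}
\]
In particular $\Phi$ is a finite product of function fields of dimension $d$, and $A_\eta/\mathfrak n$ is finite over it.

\smallskip
{\it Step 1. There is a lifting of $\CC$-algebras $s:\Phi\to A_\eta$ with $\partial s=0$.}

Idempotents lift uniquely, so we may assume that $\Phi$ is a field. Fix a transcendence basis $x_1,\dots,x_d$. Since $\Phi/\CC(x_1,\dots,x_d)$ is separable, a lifting is the same thing as an arbitrary choice of lifts $s(x_i)$. For the same reason, $\partial s\equiv0$ modulo $\fN^r$ as soon as this holds on the $x_i$. For $r=1$ it always holds. We assume it for some $r\ge1$, and correct $s$ so as to obtain it for $r+1$.

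Regard $A_\eta$ and $B_\eta$ as finite $\Phi$-algebras through $s$ and $p_1^*s$. By (4.2), $\partial$ is $\Phi$-linear modulo $\fN^r$. So $\mathfrak m=\{a\in\mathfrak n:\partial a\in\fN^r\}$ is a subspace. Again by (4.2), $\partial:\mathfrak m\to\fN^r/\fN^{r+1}$ is linear, and $\partial s$ induces a derivation
\[
\Theta:\Phi\longrightarrow G:=\fN^r/(\fN^{r+1}+\partial\mathfrak m).
\]
If $\Theta=0$, we can correct the $s(x_i)$ by elements of $\mathfrak m$, as required.

To prove that $\Theta=0$, spread these data out over a smooth affine variety $V$ with function field $\Phi$. Then $A_\eta$ and $B_\eta$ are the generic fibers of open subschemes of $Z$ and $R$ which are finite over $V$. After shrinking $V$, all the vector spaces above become free $\OO_V$-modules, and their descriptions as kernels and quotients persist. These descriptions also survive the flat base change to an analytic local ring $\OO^{an}_{V,v}$.

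Take a general point $w$ of one of the $d$-dimensional components $W$ lying over $V$, and let $v$ be its image. Then $W\to V$ is \'etale at $w$. Let $f$ be an invariant germ along the class of $w$, extended by zero at any other points over $v$. Its reduction is invariant. Hence $f=s(f_0)+a$, with $f_0\in\OO^{an}_{V,v}$ and $a\in\mathfrak n\otimes\OO^{an}_{V,v}$. Now $\partial a=-\partial s(f_0)$ vanishes modulo $\fN^r$. Thus $a\in\mathfrak m\otimes\OO^{an}_{V,v}$, and the class of $\partial s(f_0)$ in $G\otimes\OO^{an}_{V,v}$ is zero. In other words, the linear map $\Omega^1_V\to G$ defined by $\Theta$ kills $df_0$.

By hypothesis, finitely many such $f_0$ have an isolated common zero at $v$. They define a finite map germ, so their differentials span $\Omega^1_V$ at general points near $v$. Since $G$ is free, $\Theta=0$.

\smallskip
{\it Step 2. An invariant function which is a unit in $A_\eta$.}

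Let $\bar A\subset A_\eta$ and $\bar B\subset B_\eta$ be the images of $A$ and $B$. Let $\mathfrak b=\ker(B\to B_\eta)$. Apply (4.3) to a finite set of generators of $A$, and let $y_1,\dots,y_l$ be the images under $s$ of all the coefficients. Put
\[
C=\CC[y_1,\dots,y_l],\qquad A'=\bar A[y_1,\dots,y_l],\qquad B'=\bar B[p_1^*y_1,\dots,p_1^*y_l].
\]
Integrality can be tested modulo nilpotents. So $A'$ is finite over both $\bar A$ and $C$, and $B'$ is finite over $C$. By Step 1, $\partial$ is a $C$-linear map $A'\to B'$.

Choose a saturated closed set $Z_0\subset Z$ of dimension less than $d$ which contains the supports of $A'/\bar A$ and $\ker(A\to A_\eta)$, and the image of the support of $\mathfrak b$. Let $I$ be its radical ideal, and let $J$ be that of $p_1^{-1}Z_0=p_2^{-1}Z_0$. For large $n$ we have $I^nA'\subset\bar A$. By the Artin--Rees lemma we also have $J^n\cap\mathfrak b=0$.

The ring $C/(C\cap I^{2n}A')$ has dimension less than $d$. By prime avoidance, $C\cap I^{2n}A'$ contains a unit of $A_\eta$. This element lies in $I^n\bar A$, so it is the image of some $u\in I^n$. Then $\partial u\in J^n\cap\mathfrak b=0$. So $u$ is invariant, its image lies in $C$, and
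\[
uA'\subset\bar A,\qquad uB\cap\mathfrak b=0.\tag{4.4}
\]

\smallskip
{\it Step 3. Conclusion.}

Choose $a_i\in A$ with image $uy_i$. By (4.4), $ua_i$ is invariant. Since $A[1/u]=A'[1/u]$ is finite over $C[1/u]$, the functions $u,ua_1,\dots,ua_l$ have finite fibers on $\{u\ne0\}$.

The cokernel of $\partial:A'\to B'$ is a finite $C$-module. So its $u$-power torsion is killed by some $u^c$. The pair of maps $A/u^{c+2}A\to B/u^{c+2}B$ inherits the hypothesis of the proposition, and has smaller dimension. By induction, finitely many $a\in A$ with $\partial a\in u^{c+2}B$ have finite fibers on $\{u=0\}$.

For each of them write $\partial a=u^{c+2}b$. The image of $u^cb$ in $B'$ is then $\partial a'$ for some $a'\in A'$. Choose $a''\in A$ with image $ua'$. Then $\partial(a-ua'')\in uB\cap\mathfrak b=0$. Thus $a-ua''$ is invariant, and it agrees with $a$ on $\{u=0\}$. These functions, together with $u$ and the $ua_i$, have finite fibers on $Z$. \done

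\section{The space of commensurability classes and its determinant bundles}

We begin with bounded genus, keeping the notation of Section 3.

\head{Theorem 5.1.} {\it There are a reduced projective variety $\bY_g$, possibly reducible, and a finite surjection $\rho:\bM_{\le g}\to\bY_g$, such that $\rho(X)=\rho(Y)$ if and only if $\mu_X=\mu_Y$. A function on an open subset of $\bY_g$ is regular, or holomorphic, if and only if its pullback is. A positive power of $L$, with the identifications (3.2), descends to an ample line bundle on $\bY_g$.}

\head{Proof.} Let $A=\CC\oplus\bigoplus_{i\ge1}H^0(\bM_{\le g},L^i)$ and $Z={\rm Spec}\,A$. Since $L$ is ample, the total space of $L^{-1}$ maps properly onto the cone $Z$. This map contracts the zero section to the vertex, and is an isomorphism elsewhere. By Lemma 3.3 we obtain a reduced closed equivalence relation $R\subset Z\times Z$. It is a cone, and the vertex is equivalent only to itself. So both projections $R\to Z$ are finite.

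We check the hypothesis of Proposition 4.1. We may assume that $\dim W>0$. Let $w\in W$ be general, lying over a curve $X$. By (C), the number of arithmetic pieces of a curve is a constructible function on $\bM_{\le g}$. So is the number of nodes. Both are therefore constant on $W$ near $w$. Also by (C), a piece $P_{\phi}$ with $\phi$ small and non-zero is never arithmetic. It follows that near $w$ the variety $W$ lies over the locus in $D(X)$ where $t=0$ and $\phi_v=0$ for all arithmetic $P_v$.

Now use the functions (3.7) given by the test functions (3.6), for all non-arithmetic classes in the support of $\mu_X$. For each $Y$ with $\mu_Y=\mu_X$, use also the fiber coordinate
\[
\lambda:\ L^{-1}(Y_z)\stackrel{j}{\longrightarrow}L^{-1}(Y)=L^{-1}(X)=\CC w\cong\CC .
\]
By Theorem 3.8 these are invariant germs along the class of $w$. That theorem includes invariance under automorphisms, so they are defined on the coarse space.

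Suppose that all these functions (3.7) vanish at a point near $X$. Finitely many of them cut out this locus as a germ. If the power sums of finitely many complex numbers, taken with positive weights, all vanish, then the numbers are zero. Hence $\phi_v=0$ for all non-arithmetic $P_v$. So these functions and $\lambda-1$ have $w$ as an isolated common zero on $W$, and Proposition 4.1 applies.

The ring $A^R$ of invariants is graded. Take the homogeneous components of positive degree of the functions supplied by the proposition. Their common zero set is a finite cone, and so is the vertex. Thus $A$ is finite over the algebra they generate. Consequently $A^R$ is finitely generated, and $A$ is finite over it.

Put $\bY_g={\rm Proj}\,A^R$. The map $\rho$ is finite and surjective. For sufficiently divisible $i$, the sheaf $\OO(i)$ is an ample line bundle whose pullback is $L^i$ with its identifications. By construction, $\OO_{\bY_g}$ consists of the functions in $\rho_*\OO$ which are constant on the classes of the relation $\mu_X=\mu_Y$. This exhibits it as the kernel of a map of coherent sheaves, so the same description holds analytically. If a fiber of $\rho$ contained two classes, the characteristic function of one of them would give a non-trivial idempotent in an analytic local ring of $\bY_g$ (compare [Ko, Section 3]). So the fibers are the classes. \done

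The description of the structure sheaves gives morphisms $\bY_g\to\bY_{g+1}$. They are injective and proper, hence finite. Let $\bY$ be their direct limit, with the limit of the complex topologies. A smooth curve is equivalent only to smooth curves. So the smooth curves give a dense Zariski open subset $\Y_g\subset\bY_g$.

A {\it rational line bundle} on a variety is a formal root of an algebraic line bundle. Isomorphisms and sections are those of positive integral powers, two being identified when they have a common power. A rational line bundle on a direct limit consists of one on each stratum, with isomorphisms along the connecting maps. It is {\it ample} if it is ample on every stratum. As in [BNS], the non-zero vectors of its integral powers form a $\CQ$ bundle in the limit under power maps.

\head{Theorem 5.2.} {\it (i) The space $\bY$ is Hausdorff. Its dense open subset $\bigcup_g\Y_g$ is homeomorphic to $\Y=\T_\infty/CM_\infty$. The remaining points are all the finitely supported probability measures with rational weights on the set of commensurability classes of non-compact surfaces.

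(ii) For every integer $n$ there is an ample rational line bundle $\D_n$ on $\bY$, with a continuous hermitian metric. Its pullback to each $\bM_g$ is
\[
\big(DET_n^{\otimes12}(-\delta)\big)^{1/(g-1)},
\]
and over $M_g$ its metric pulls back to the Quillen metric.

(iii) There are canonical isometries $\D_n\cong\D_0^{\otimes(6n^2-6n+1)}$ over the whole of $\bY$.

(iv) The pullbacks to $\T_\infty$ of these bundles, metrics and isomorphisms, with their natural $CM_\infty$-actions, are those of Theorem 5.5 of {\rm[BNS]}.}

\head{Proof.} A direct limit of a sequence of closed embeddings of compact Hausdorff spaces is Hausdorff.

An element of $CM_\infty$ is given by two pointed coverings of the base surface with a common source. It carries each sufficiently deep stratum of $\T_\infty$ onto a stratum, without changing the underlying Riemann surfaces. So points in one orbit are commensurable. Conversely, two commensurable points are represented on suitable strata by isomorphic Riemann surfaces. The isomorphism, isotoped to respect base points, gives two coverings with a common source. The resulting element of $CM_\infty$ takes one point to the other. Thus $\Y=\bigcup\Y_g$ as sets. In both topologies, a set is open exactly when its preimage in every $\T_g$ is open.

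Given a measure as in (i), represent each class in its support by a surface with at least two punctures. Take even numbers of copies, in proportions which realize the weights. Join them in a chain at punctures, and pair off the remaining punctures. This gives a stable curve with the given measure, and proves (i).

By Theorem 5.1, the bundles $\kappa^{1/e}$ descend to an ample rational line bundle on $\bY_g$. Its identifications are given by (3.4), and a matching for $g$ is also a matching for $g+1$. So the identifications for $g$ and $g+1$ agree on a common power. We obtain an ample rational line bundle $\mathcal K$ on $\bY$. The identifications are isometries, so the metric of (A) descends to $\mathcal K$. It is continuous because $\rho$ is proper and surjective. Put
\[
\D_n=\mathcal K^{\,2(6n^2-6n+1)}.
\]
The exponent is positive for every integer $n$. Parts (ii) and (iii) now follow from (2.3).

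A covering of genus $g$ of the base surface has degree $g-1$. So on the corresponding stratum of $\T_\infty$, the bundle $\mathcal L_{n,\infty}$ is $(DET_n^{\otimes12})^{1/(g-1)}$, which is the pullback of $\D_n$. By (B), its connecting maps are powers of the $\gamma_\pi$. These are the identifications (3.4) for matchings with one block. The group $CM_\infty$ acts on $\mathcal L_{n,\infty}$ through isomorphisms of Riemann surfaces on deep strata, and (3.2) is compatible with isomorphisms. Finally, the Mumford isomorphisms on both sides are those given by (2.3). This proves (iv). \done

\head{Automorphic forms for $CM_\infty$:} By an {\it automorphic form} we mean a section of $\D_0$ over all of $\bY$. Its pullback to $\T_\infty$ is a $CM_\infty$-invariant section of $\mathcal L_{0,\infty}$ with zero adjoined. On each stratum it is a formal root of a holomorphic section of a power of the Hodge bundle. Ampleness alone does not produce such forms, because the connecting maps need not be closed immersions.

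\head{Theorem 5.3.} {\it Let $x\in\Y$ be a non-arithmetic class, and let $T$ be a Zariski closed subset of some $\bY_g$ with $x\notin T$. There is an automorphic form which does not vanish at $x$, and which vanishes on $T$, on the boundary, and at all arithmetic points.}

\head{Proof.} Let $\Sigma_g\subset\bY_g$ be the union of the boundary and the finitely many arithmetic points. For each $g$ choose $g^+>g$ with $2g^+-2\ge(2g-2)'$. Let $h\ge g^+$.

We claim that at any $y\in\bY_g\setminus\Sigma_g$, every holomorphic germ on $\bY_{g^+}$ has the same pullback to $\bY_g$ as some germ on $\bY_h$. Let $\Lambda$ be the commensurator of $y$. Let $\hat\Gamma$ be the normal subgroup constructed in Lemma 2.4 for the bound $2g-2$. Then $\HH/\hat\Gamma$ has genus at most $g^+$, so the given germ pulls back to a $\Lambda$-invariant germ $\hat f$ on $Q(\hat\Gamma)$. For $\phi$ in any $Q(\Gamma)$, let $f(\phi)$ be the value of $\hat f$ at the average of the finite orbit of $\phi$ under $\hat\Gamma$. Since $\hat\Gamma$ is normal, $f$ is a test function. By Theorems 3.8 and 5.1, it defines a germ on $\bY_h$. The members of $y$ of genus at most $g$ have $\Gamma\supset\hat\Gamma$, and for these $f=\hat f$. This proves the claim.

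Let $s$ be a section of $\D_0$ over $\bY_{g^+}$ which vanishes on $\Sigma_{g^+}$. We show that its pullback to $\bY_g$ extends to a section over $\bY_h$ which vanishes on $\Sigma_h$. After taking a power, $s$ is a section of the pullback of an ample line bundle on $\bY_h$. Let $V$ be the reduced image of the finite map $\bY_g\sqcup\Sigma_h\to\bY_h$, and extend $s$ by zero on the second summand. By the claim, $s$ descends to $V\setminus\Sigma_h$ analytically, and hence algebraically by faithful flatness.

In a local trivialization, $\OO_V[s]$ is therefore a finite extension of $\OO_V$ whose conductor has its zero set over $\Sigma_h$. The function $s$ vanishes there. So a power of $s$ lies in the conductor, and is a section over $V$. By Serre's vanishing theorem, a further power extends to $\bY_h$.

Now choose $g_0$ such that $\bY_{g_0}$ contains $x$ and $T$, and put $g_{i+1}=g_i^+$. By ampleness there is a section $s_1$ over $\bY_{g_1}$ which vanishes on $T\cup\Sigma_{g_1}$ and not at $x$. By induction we obtain sections $s_{i+2}$ over $\bY_{g_{i+2}}$ which vanish on $\Sigma_{g_{i+2}}$ and agree with $s_{i+1}$ on $\bY_{g_i}$. The pullbacks of the $s_{i+1}$ to $\bY_{g_i}$ are compatible, and they define the required form. \done

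\head{Other line bundles on $\Y$:} The relation (1.4) is an instance of a relation which holds for every algebraic rational line bundle on the quotient.

\head{Theorem 5.4.} {\it Let $\mathcal N$ be a rational line bundle on $\Y=\varinjlim\Y_g$. There is a unique $r\in\QQ$ such that $\mathcal N$ and $\D_0^r$ have isomorphic pullbacks to $M_g$ for all $g\ge3$. The pullback of $\mathcal N$ to $\T_\infty$ is equivariantly isomorphic to $\mathcal L_{0,\infty}^r$ twisted by a character $CM_\infty\to\CQ$. If $\mathcal N$ comes from ordinary line bundles on the $\Y_g$, then $r=0$.}

\head{Proof.} For $g\ge3$, the Picard group of the moduli stack of smooth curves is infinite cyclic, generated by $DET_0$ (Harer; see [AC]). Moreover, holomorphic functions on $M_g$ are constant, since the boundary of its Satake compactification has codimension at least two.

The first fact gives $\mathcal N\cong\D_0^{r_g}$ on $M_g$, for a unique $r_g\in\QQ$. Let $H$ be a component of the moduli space of unbranched coverings of curves of genus $g$ by curves of genus $\tilde g$. It is finite and surjective over $M_g$, and its two maps to $\Y$ coincide. Pullback from $M_g$ to $H$ is injective on rational Picard groups, as one sees by taking norms. So $r_g=r_{\tilde g}$. Any two genera have a common covering genus, and hence $r_g=r$ is constant.

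Choose trivializations of $\mathcal N\otimes\D_0^{-r}$ over the $M_g$. Holomorphic functions on $H$ are integral over those on $M_g$, so they too are constant. The trivializations induced on two nested strata of $\T_\infty$ therefore differ by a constant. Normalizing them at one point common to all strata gives a trivialization over $\T_\infty$. An element of $CM_\infty$ maps deep strata to strata, compatibly with the maps to the $M_g$. So it multiplies this trivialization by a constant, and these constants form the character.

Finally, the pullback of $\D_0^r$ to $M_g$ is $DET_0^{12r/(g-1)}$. If $\mathcal N$ is an ordinary line bundle, then $12r/(g-1)$ is an integer for all $g\ge3$. Hence $r=0$. \done

\end{document}
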